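\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\eps}{\varepsilon}

\title{The vertex connectivity of a random graph\\ with arbitrary edge probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let each pair of $n$ vertices be joined independently, with a probability that may depend on the pair. Karger showed that the edge connectivity of this random graph is asymptotic to the smallest expected size of a cut, provided that this quantity is of larger order than $\log n$. For the vertex connectivity only bounds have been available, even when each edge of a given graph is retained with probability $1/2$. We determine its asymptotic value. It is the smallest expected size of a maximum matching across a cut, where one vertex on each side may be matched any number of times. As in Karger's theorem, the only assumption is that this quantity is of larger order than $\log n$, and the assumption cannot be weakened. It follows that the worst-case loss in independent rounding of a fractionally $K$-connected graph, for $K\gg\log n$, is exactly the correlation gap of unweighted bipartite matching.
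\end{abstract}

\section{Introduction, background and main results}

Let $V$ be a set of $n\ge2$ vertices, and let a number $p_e\in[0,1]$ be given for every unordered pair $e=uv$ of distinct vertices. Each edge $e$ is \emph{present} with probability $p_e$, independently of all others. We write $\omega$ for the resulting graph and $\omega_e$ for the indicator that $e$ is present. For disjoint $A,B\subset V$, let $p(A,B)$ be the sum of $p_e$ over the pairs between $A$ and $B$. An important special case is bond percolation $G_p$ on a simple graph $G$, in which $p_e=p$ on the edges of $G$ and $p_e=0$ elsewhere. All logarithms are natural.

We think of $\omega$ as a network with unreliable links, and ask how much deliberate damage it can withstand after the random failures have occurred. If the attacker removes edges, the answer is known. Let $\hat c$ be the minimum of $p(A,V\setminus A)$ over $\emptyset\ne A\subsetneq V$. Karger \cite{Kar} proved that the edge connectivity of $\omega$ is $(1+o(1))\hat c$ with high probability whenever $\hat c/\log n\to\infty$. No symmetry or other structure is required.

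If the attacker removes vertices, the relevant quantity is the \emph{vertex connectivity} $\kappa(\omega)$. This is the least number of vertices whose removal disconnects the graph or leaves a single vertex. The search for a counterpart of Karger's theorem for $\kappa$ was taken up by Censor-Hillel, Ghaffari and Kuhn \cite{CGK}. Together with Giakkoupis and Haeupler \cite{CGGHK}, they proved that if $G$ is $K$-connected and $pK\ge C\log n$, then $\kappa(G_p)$ is at least a constant times $pK$ with high probability. The recent preprint \cite{Pre} raises the constant to $1-o(1)$ when $pK/\log n\to\infty$. These lower bounds are attained by some graphs, but they can be too small by a factor as large as $1/p$. To our knowledge the asymptotic value of $\kappa$ has not been determined, even for $G_{1/2}$.

There are two obstacles. Karger's proof is a union bound, which works because a graph has only polynomially many nearly minimum edge cuts. In contrast, two large cliques joined by a matching of size $K$ have $2^K$ minimum vertex separators. Moreover, the number of vertices needed to destroy a cut is not a sum of independent random variables. It is a matching number, and this leads to the following definition.

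\begin{definition}
A \emph{rooted cut} is a triple $(A,s,t)$ with $A\subset V$, $s\in A$ and $t\notin A$. Let $\tau(A,s,t)$ be the largest size of a set of present edges between $A$ and $V\setminus A$ in which no vertex other than $s$ and $t$ occurs twice. Put
\[
\lambda=\min_{(A,s,t)}\EE\,\tau(A,s,t).
\]
\end{definition}

\begin{remark}\label{rem:basic}
Taking $A=\{s\}$ shows that every expected degree is at least $\lambda$. In particular $\lambda\le n-1$. Also, in every realization,
\begin{equation}\label{eq:menger}
\kappa(\omega)=\min_{(A,s,t)}\tau(A,s,t).
\end{equation}
Indeed, by Menger's theorem any $s$ and $t$ are joined by $\kappa$ internally disjoint paths, and each path contains an edge leaving $A$. Conversely, if a set $X$ separates $s$ from $t$ and $A$ is the component of $s$ in $\omega-X$, then $\tau(A,s,t)\le|X|$. For a complete graph take $A=\{s\}$.
\end{remark}

Our main result says that, to first order, the minimum in \eqref{eq:menger} can be taken after averaging.

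\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ such that the following holds for all edge probabilities and all $\eta\in(0,1)$. If $\lambda\ge C\eta^{-10}\log n$, then
\[
\PP\bigl(|\kappa(\omega)-\lambda|\ge\eta\lambda\bigr)\le 2e^{-c\eta^2\lambda}.
\]
In particular, $\kappa(\omega)/\lambda\to1$ in probability whenever $\lambda/\log n\to\infty$.
\end{theorem}

The second result concerns the standard linear relaxation of vertex connectivity. Call $(p_e)$ \emph{fractionally $K$-connected} if
\begin{equation}\label{eq:frac}
|X|+p(V_1,V_2)\ge K
\end{equation}
for every partition $V=V_1\cup X\cup V_2$ with $V_1,V_2\neq\emptyset$. A \emph{fractional matching} $h$ assigns non-negative numbers to the edges of a graph so that the \emph{load} $\sum_{e\ni v}h_e$ of each vertex is at most $1$. Its size is $|h|=\sum_eh_e$. Let $\nu$ denote the matching number, and let
\[
\gamma=\inf\frac{\EE\,\nu(H_h)}{|h|}.
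\]
The infimum is over finite simple bipartite graphs $H$ and non-zero fractional matchings $h$, and $H_h$ contains each edge $e$ independently with probability $h_e$. This is the correlation gap of unweighted bipartite matching. Results of Nuti and Vondr\'ak \cite{NV} and of Karp and Sipser \cite{KS} give $0.509\le\gamma<0.545$.

\begin{theorem}\label{thm:round}
If $(p_e)$ is fractionally $K$-connected and $K/\log n\to\infty$, then $\kappa(\omega)\ge(\gamma-o(1))K$ with high probability. No larger constant has this property.
\end{theorem}

Both theorems will be deduced from the lower tail estimate in Theorem~\ref{thm:tail}. Two examples show why $\lambda$ has the form that it has.

\begin{example}
Let $H$ be a regular bipartite graph of positive degree with $N$ vertices on each side. Form $G$ by extending each side to a clique, whose size is sufficiently large in terms of $N$ and $p$. Then $\kappa(G)=N$. With high probability both sampled cliques are $(N+1)$-connected, and in that case $\kappa(G_p)=\nu(H_p)$. To first order as $N\to\infty$ we obtain the following values, the last of which comes from \cite{KS}.
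\begin{center}
\begin{tabular}{l|c|c|c}
 & $p\,\kappa(G)$ & largest $K$ in \eqref{eq:frac} & $\kappa(G_p)$\\ \hline
$H$ a matching, $p=1/2$ & $N/2$ & $N/2$ & $N/2$\\
$H$ a cycle, $p=1/2$ & $N/2$ & $N$ & $2N/3$\\
$H=K_{N,N}$, $p=1/N$ & $1$ & $N$ & $(0.544\ldots)N$
\end{tabular}
\end{center}
Thus neither of the two linear quantities predicts the vertex connectivity.
\end{example}

\begin{example}
The minimum over the roots is essential: there is no similar formula for one prescribed pair. Join $s$ and $t$ by $N$ internally disjoint paths of length three, and take $p=1/2$. Then $\EE\,\tau(A,s,t)\ge N/2$ for every $A$, but only about $N/8$ paths survive. Adding $\lfloor\sqrt N\rfloor$ vertices adjacent to all others makes $\lambda\gg\log n$ and changes these estimates by $o(N)$.
\end{example}

\section{Discussion}

The following comments concern the scope of the results and the origin of the tools.

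\begin{itemize}
\item The condition $\lambda/\log n\to\infty$ cannot be relaxed. In the binomial random graph with $p=a\log n/n$ and $a$ fixed, $\lambda=p(n-1)$. It is well known that the minimum degree is then at most $(1-\eta)\lambda$ with high probability, for some $\eta=\eta(a)>0$.

\item If $G$ is $K$-connected, then \eqref{eq:menger} applied to $G$ gives $\lambda\ge pK$ for $G_p$. Hence Theorem~\ref{thm:main} contains the bound $\kappa(G_p)\ge(1-o(1))pK$. For that particular bound, \cite{Pre} has a better dependence on the relative error, with $\eta^{-4}$ in place of $\eta^{-10}$. We do not expect the exponent $10$ to be optimal. We also do not treat random deletion of vertices, which is studied in \cite{CGGHK,CGK}.

\item The proof does not count cuts. It runs a random merging process on $\omega$ that reveals very little about the edges between its current clusters, so that each cluster is very likely to have a large matching to the outside. On the other hand, with at least polynomially small probability the process never touches a given small separator, and then some cluster must fail to have such a matching. Merging processes of this kind go back to Lomonosov and Polesskii \cite{LP}, and round-by-round merging is used for vertex connectivity in \cite{CGGHK,CGK}. Random terminals that happen to miss a separator were used by Chuzhoy and Khanna \cite{CK}.

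\item The process needs edge weights that are fixed in advance, have bounded expected sum at each vertex, and nearly preserve the expected matching number. Lemma~\ref{lem:weights} provides them. It belongs to the theory of stochastic matching. The division into heavy and light edges, and the fractional matching on the light edges, follow Behnezhad, Derakhshan and Hajiaghayi \cite{BDH}. The idea of changing the matching rule so as to keep its vertex marginals while reducing correlations is due to Behnezhad \cite{Beh}. Lemma~\ref{lem:stable} is a fractional form of that idea, which we prove by convexity.

\item The separator depends on $\omega$, so it might consist of vertices at which unusually many weighted edges are present. Excluding this by a union bound over separators would require $\lambda\gg\log^2n$. We avoid the extra logarithm by choosing a canonical separator, which is certified by three edges per vertex (Lemma~\ref{lem:cert}), and applying the van den Berg--Kesten inequality.
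\end{itemize}

\section{Proofs}

We use three standard inequalities for finitely many independent indicators $\omega_e$. For a function $F$ of these indicators, let $F^e$ be its value when $\omega_e$ is set to $0$. The first is the Efron--Stein inequality \cite[Theorem 3.1]{BLM}, in the form
\begin{equation}\label{eq:ES}
\Var F\le\sum_e\EE(F-F^e)^2.
\end{equation}
Second, suppose that $0\le F-F^e\le1$ for all $e$ and $\sum_e(F-F^e)\le F$. Then for $0<a\le1$ we have \cite[Theorem 6.12]{BLM}
\begin{equation}\label{eq:SB}
\PP\bigl(F\le(1-a)\EE F\bigr)\le e^{-a^2\EE F/2},\qquad
\PP\bigl(F\ge(1+a)\EE F\bigr)\le e^{-a^2\EE F/3}.
\end{equation}
Third, the probability that two increasing events are certified by disjoint sets of present edges is at most the product of their probabilities \cite{BK}. We also use basic facts about network flows, for which see \cite{Sch}.

Let $H$ be a bipartite graph with independently present edges, and let $w_e\in[0,1]$ be weights on its edges. Define
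\[
\nu_w(\omega)=\max\{|h| : h\text{ is a fractional matching and }h_e\le w_e\omega_e\text{ for all }e\}.
\]
If $h$ is optimal, then deleting $e$ lowers $\nu_w$ by at most $h_e$. Therefore \eqref{eq:SB} applies to $\nu_w$. For $w\equiv1$ it is the matching number.

For $A,T\subset V$, let $H(A,T)$ be the bipartite graph of all pairs between $A$ and $V\setminus A$, modified by splitting each vertex of $T$ into vertices of degree one, one for each incident pair. The present edges of $H(A,\{s,t\})$ have matching number $\tau(A,s,t)$. Splitting more vertices cannot decrease the matching number. So if $T$ meets both $A$ and $V\setminus A$, then the expected matching number of $H(A,T)$ is at least $\lambda$.

The main work lies in the following estimate.

\begin{theorem}\label{thm:tail}
Let $0<\eps<1/12$ and $\lambda\ge2000\,\eps^{-10}\log n$. Then
\[
\PP\bigl(\kappa(\omega)\le(1-12\eps)\lambda\bigr)\le e^{-\eps^2\lambda/8}.
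\]
\end{theorem}

Its proof requires three lemmas. In the first two, $H$ is a finite bipartite graph whose edges are present independently with probabilities $p_e$. A \emph{rule} assigns to each edge set $\omega$ a fractional matching supported on $\omega$.

\begin{lemma}\label{lem:stable}
Suppose that some rule has expected load $\sigma_v$ at each vertex $v$. Then there is a rule $m$, with loads $\ell_v(\omega)$, such that $\EE\ell_v=\sigma_v$ for all $v$ and
\begin{equation}\label{eq:stable}
\sum_v|\ell_v(\omega)-\ell_v(\omega\setminus e)|\le2m_e(\omega)\qquad\text{for all $\omega$ and all $e\in\omega$}.
\end{equation}
\end{lemma}

\begin{proof}
The rules form a compact convex set. For $N\ge1$, choose a rule $m$ that minimizes
\[
\EE\sum_v\ell_v^2+N\sum_v(\EE\ell_v-\sigma_v)^2 .
\]
Comparison with the given rule bounds the minimum by the number of vertices. Hence $\EE\ell_v\to\sigma_v$ as $N\to\infty$. It suffices to prove \eqref{eq:stable} for fixed $N$, since we can then pass to a subsequential limit.

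Put $c_v=N(\EE\ell_v-\sigma_v)$, and for a fractional matching $h$ put
\[
\Phi(h)=\sum_v\Bigl(c_v+\sum_{e\ni v}h_e\Bigr)^2 .
\]
For each $\omega$ of positive probability, the first-order optimality condition for $m$ says that $m(\omega)$ minimizes the convex function $\Phi$ among fractional matchings supported on $\omega$. Redefine $m$ on configurations of probability zero so that this holds for every $\omega$. By strict convexity, all minimizers for a given $\omega$ have the same loads.

Add a vertex $o$, direct the edges of $H$ from left to right, and add arcs from $o$ to each left vertex and from each right vertex to $o$. A fractional matching is then a circulation, and its values on the arcs at $o$ are its loads. Let $h=m(\omega)$ and $h'=m(\omega\setminus e)$. Decompose $h-h'$ into flows on simple cycles, each of which agrees in sign with $h-h'$ on all its arcs. The cycles through $e$ have total value $h_e$. Let $\varphi$ be the sum of the other cycles.

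On every arc, $h-\varphi$ and $h'+\varphi$ lie between $h$ and $h'$. They are therefore fractional matchings, supported on $\omega$ and on $\omega\setminus e$ respectively. Convexity at each vertex gives
\[
\Phi(h-\varphi)+\Phi(h'+\varphi)\le\Phi(h)+\Phi(h').
\]
It follows that $h'+\varphi$ is a minimizer for $\omega\setminus e$, so $\varphi$ changes no load. The loads of $h$ and $h'$ thus differ only through the cycles containing $e$. Each such cycle uses at most two arcs at $o$, and \eqref{eq:stable} follows.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $0<\eps<1/12$ and $D=\eps^{-6}$, and let $\mu$ be the expected matching number of the present edges of $H$. There are deterministic weights $w_e\in[0,1]$ such that
\[
\sum_{e\ni v}p_ew_e\le D\quad\text{for every }v,\qquad\text{and}\qquad\EE\,\nu_w\ge(1-4\eps)\mu .
\]
\end{lemma}

\begin{proof}
Give weight zero to the edges with $p_e=0$ and discard them. Choose a maximum matching in each realization, and let $y_e$ be the probability that it contains $e$. Then $y$ is a fractional matching of size $\mu$. Set $w_e=\min\{1,Dy_e/p_e\}$, which gives the first assertion.

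Call $e$ \emph{heavy} if $w_e=1$ and \emph{light} otherwise. Put $z_{uv}=y_{uv}$ if $uv$ is a light edge, and $z_{uv}=0$ for all other pairs. Let $\sigma_v$ be the sum of $y_e$ over the heavy edges at $v$. Then
\[
z_e\le p_e/D\le1/D,\qquad\sum_uz_{uv}\le1-\sigma_v .
\]
The conditional expectation of the heavy part of the chosen matching, given the states of the heavy edges, is a rule on the heavy edges with expected loads $\sigma_v$. Let $m$ and $\ell$ be obtained from it by Lemma~\ref{lem:stable}. They are independent of the light edges. Define
\[
f_v=1-(1-\eps)\ell_v,\qquad g_v=\frac{f_v}{\EE f_v},\qquad
G_v=\sum_uz_{uv}g_u,\qquad Y_v=\sum_{u:\,uv\text{ light}}z_{uv}g_u\frac{\omega_{uv}}{p_{uv}} .
\]
Since $\eps\le f_v\le1$, we have $0\le g_v\le1/\eps$ and $\EE g_v=1$.

We first bound some variances. For any real vector $(\Delta_u)$,
\[
\sum_v\Bigl(\sum_uz_{uv}\Delta_u\Bigr)^2\le\frac{\|\Delta\|_1}{D}\sum_v\sum_uz_{uv}|\Delta_u|\le\frac{\|\Delta\|_1^2}{D}.
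\]
By \eqref{eq:stable}, deleting a heavy edge $e$ changes $(g_u)$ by at most $2m_e/\eps$ in the $\ell^1$ norm. Also $\EE\sum_em_e^2\le\EE|m|=\frac12\sum_v\sigma_v\le\mu$. Hence \eqref{eq:ES} gives
\[
\sum_v\Var G_v\le\frac{4\mu}{D\eps^2}=4\eps^4\mu .
\]
Given the heavy edges, $Y_v$ has mean $G_v$ and variance at most $\sum_uz_{uv}/(D\eps^2)$. Consequently
\begin{equation}\label{eq:varY}
\sum_v\Var Y_v\le6\eps^4\mu .
\end{equation}
Finally, $\sum_v\Var g_v\le\eps^{-2}\sum_v\EE\ell_v^2\le2\eps^{-2}\mu$.

Now let $h_e=(1-\eps)m_e$ on heavy edges, and let $h_{uv}=(1-\eps)z_{uv}g_ug_v\omega_{uv}/p_{uv}$ on light edges. Since $g_ug_v\le\eps^{-2}\le D$, we have $h_e\le w_e\omega_e$ for every $e$. By the Cauchy--Schwarz inequality,
\[
\EE|h|=(1-\eps)\Bigl(\mu+\frac12\sum_v\Cov(g_v,G_v)\Bigr)\ge(1-\eps)(1-\sqrt2\,\eps)\mu .
\]
The load of $h$ at $v$ equals $1+g_v\bigl((1-\eps)Y_v-\EE f_v\bigr)$, and
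\[
\EE f_v=\eps+(1-\eps)(1-\sigma_v)\ge\eps+(1-\eps)\EE Y_v .
\]
Using $a-\eps\le a^2/(4\eps)$, we see that this load exceeds $1$ by at most $(Y_v-\EE Y_v)^2/(4\eps^2)$. We can turn $h$ into a fractional matching by decreasing it at the overloaded vertices. By \eqref{eq:varY}, the expected loss is at most $\frac32\eps^2\mu$. The remaining expected size is at least $(1-4\eps)\mu$.
\end{proof}

The third lemma is deterministic. Let $s$ and $t$ be non-adjacent in $\omega$. Form the usual flow network: replace each $v\ne s,t$ by an arc $v^-\to v^+$ of capacity one, and each edge $uv$ by arcs $u^+\to v^-$ and $v^+\to u^-$ of infinite capacity. Here $s^+=s$ and $t^-=t$, and arcs into $s$ or out of $t$ are omitted. Let $S$ be the set of nodes reachable from $s$ in the residual network of a maximum flow. This is the smallest source side of a minimum cut, so it does not depend on the flow. The set
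\[
X_{st}(\omega)=\{v: v^-\in S,\ v^+\notin S\}
\]
is a separator of $s$ and $t$ of minimum size.

\begin{lemma}\label{lem:cert}
Let $X=X_{st}(\omega)$. There is a set $W$ of at most $3|X|$ present edges meeting $X$ with the following property. If $\omega'$ contains $W$ and agrees with $\omega$ on all pairs not meeting $X$, then $X_{st}(\omega')=X$.
\end{lemma}

\begin{proof}
Take a maximum flow consisting of $|X|$ internally disjoint paths. Each path meets $X$ exactly once. Put into $W$ the $2|X|$ edges of these paths that meet $X$.

Next take an arborescence in the residual network that is rooted at $s$ and spans $S$. For $x\in X$, it does not contain $x^+$. Any of its arcs leaving $x^-$ is the reverse of a flow arc, and so corresponds to an edge already in $W$. Exactly one of its arcs enters $x^-$, and we add the corresponding edge to $W$.

In $\omega'$ the flow and the arborescence are both still available, and $X$ still separates $s$ from $t$. So the flow is maximum, and the arcs $x^-\to x^+$ with $x\in X$ form a minimum cut. Every $x^-$ is reachable in the residual network, by the arborescence. No $x^+$ is reachable, because it lies beyond this minimum cut. Hence $X\subset X_{st}(\omega')$, and the two sets have the same size.
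\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Set
\[
D=\eps^{-6},\qquad\theta=\frac{\eps}{3D},\qquad R=\lceil4\log n\rceil,\qquad
\delta=\frac3{\theta\eps\lambda},\qquad\rho=\delta R .
\]
Since $R\le6\log n$, we have $\rho\lambda\le54\,\eps^{-8}\log n$. In particular $\delta\le\rho\le1/2$. For each pair $(A,T)$, fix weights on $H(A,T)$ as in Lemma~\ref{lem:weights}.

\medskip\noindent\textbf{(i) The merging process.}
The process maintains a set $T$ of \emph{terminals} and a partition of $V$ into \emph{clusters}. A cluster is \emph{proper} if it contains a terminal. All random choices below are made with auxiliary uniform variables, independent of each other and of $\omega$.

In round $0$, each vertex becomes a terminal with probability $\rho$. Each pair consisting of a non-terminal and a terminal is \emph{selected} with probability $\theta$. A non-terminal is \emph{attached} to the first terminal, in a fixed order, to which it is joined by a selected present edge, if there is one. Each terminal forms a cluster together with the vertices attached to it. The remaining vertices form singleton clusters.

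In each round $j=1,\dots,R$, nothing happens if there are fewer than two proper clusters. Otherwise, for each proper cluster $A$ and each $a\in A$, $b\notin A$, we have an \emph{arc} $(a,b)$. Its weight $w_j(a,b)$ is the weight of $ab$ in $H(A,T)$. We set $w_j(a,b)=0$ whenever $(a,b)$ is not an arc. The \emph{gates} of the round are the non-terminal vertices, and the arcs $(a,b)$ with $b\in T$. The gate of an arc $(a,b)$ is $b$ if $b\notin T$, and is the arc itself if $b\in T$. The round proceeds as follows.
\begin{enumerate}
\item Each gate \emph{opens} with probability $\delta$.
\item Each arc $(a,b)$ is \emph{selected} with probability $\theta w_j(a,b)$.
\item An arc \emph{fires} if it is selected, its gate is open, and its edge is present. Clusters joined by fired arcs are merged.
\item Every vertex that opened as a gate becomes a terminal.
\end{enumerate}
By the last step, each vertex opens as a gate at most once during the whole process.

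Call a proper cluster $A$ \emph{deficient} if there is another proper cluster and the weights on $H(A,T)$ satisfy $\nu_w(\omega)<(1-6\eps)\lambda$. Let $\mathcal D$ be the event that some cluster is deficient at the start of one of the rounds $1,\dots,R$.

\medskip\noindent\textbf{(ii) Deficient clusters are unlikely.}
The \emph{history} before round $j$ consists of the initial terminals, the attachments, and the sets of opened vertices and of fired arcs in each of the rounds $1,\dots,j-1$. It determines the current clusters and terminals. It records neither the selections nor the states of the gates that are arcs.

Fix a history of positive probability. Call an edge \emph{used} if it gave an attachment or a fired arc. All used edges lie inside current clusters. Given $\omega$, the earlier history and the vertices opened in a round, the arcs of that round fire independently. It follows that the conditional probability of the history, as a function of $\omega$, is a constant times
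\[
\prod_{e\text{ used}}\omega_e\prod_{e\text{ unused}}q_e^{\,\omega_e},
\]
where $q_e$ is a product of the following factors. Round $0$ contributes at most one factor $1-\theta$. For each orientation $(a,b)$ of $e$, the round in which $b$ opens, if any, contributes a factor of at least $1-\theta$. Each round at the start of which $b$ is a terminal contributes a factor of at least $1-\delta\theta$. Hence
\[
q_e\ge1-\theta(3+2\delta R)\ge1-\eps .
\]
By Bayes' formula, the unused edges are conditionally independent given the history, and $e$ is present with probability
\[
\frac{p_eq_e}{1-p_e+p_eq_e}\ge(1-\eps)p_e .
\]

Deleting each present edge independently with probability $\eps$ retains, in expectation, a fraction $1-\eps$ of an optimal fractional matching. Suppose that $A$ is one of at least two proper clusters. By Lemma~\ref{lem:weights} and monotonicity, the conditional mean of $\nu_w$ on $H(A,T)$ is at least $(1-\eps)(1-4\eps)\lambda\ge(1-5\eps)\lambda$. By \eqref{eq:SB} with $a=\eps$, the conditional probability that $A$ is deficient is at most $e^{-\eps^2\lambda/4}$. Thus
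\begin{equation}\label{eq:D}
\PP(\mathcal D)\le Rn\,e^{-\eps^2\lambda/4}.
\end{equation}

\medskip\noindent\textbf{(iii) The separator carries little weight.}
Let $X\subset V$. Say that round $0$ is \emph{safe for $X$} if it creates no terminal in $X$ and leaves every vertex outside $X$ in a proper cluster. Say that a later round is safe for $X$ if no vertex of $X$ opens and no arc with an endpoint in $X$ fires. Put
\[
L_j(X)=\sum_{x\in X}\sum_{b\notin X}w_j(x,b)\,\omega_{xb}.
\]
Let $\mathcal L$ be the event that there are non-adjacent vertices $s,t$ and an index $1\le j\le R$ such that, with $X=X_{st}(\omega)$, we have $|X|\le\lambda$, rounds $0,\dots,j-1$ are safe for $X$, and $L_j(X)>3D\lambda$. We claim that
\begin{equation}\label{eq:L}
\PP(\mathcal L)\le Rn^2e^{-\lambda}.
\end{equation}

Fix $s$, $t$, $j$ and a set $X\subset V\setminus\{s,t\}$ with $|X|\le\lambda$. Let $\mathcal I$ be the event that $st$ is absent and $X_{st}(\omega)=X$. Condition on all auxiliary variables, on the states of all pairs not meeting $X$, and on the attachments in round $0$. Given the auxiliary variables, the attachments only specify that certain edges are absent and that the attaching edges are present. The other edges meeting $X$, which we call \emph{free}, remain independent with their original probabilities.

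Run a modified process in which all edges meeting $X$ are treated as absent after round $0$. Let $w^*$ be its weights in round $j$. They are determined by the conditioning. If rounds $0,\dots,j-1$ of the true process are safe for $X$, then the two processes agree until round $j$ starts. In that case $w_j=w^*$ and $X$ contains no terminal. We may therefore assume that $X$ contains no terminal of the modified process at that time.

Attaching edges lie inside clusters and have weight zero. Hence
\[
L^*=\sum_{x\in X}\sum_{b\notin X}w^*(x,b)\,\omega_{xb}
\]
is a linear function of the free edges, with coefficients in $[0,1]$. By Lemma~\ref{lem:weights}, its conditional mean is at most $D|X|\le D\lambda$. Its exponential moment is thus at most $e^{(e-1)D\lambda}$, and the conditional probability that $L^*>(3D-3)\lambda$ is at most
\[
\exp\bigl((e-1)D\lambda-(3D-3)\lambda\bigr)\le e^{-\lambda}.
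\]

By Lemma~\ref{lem:cert}, the event $\mathcal I$ is increasing in the free edges, and when it occurs it is certified by at most $3\lambda$ of them. If also $L^*>3D\lambda$, then the other present free edges certify that $L^*>(3D-3)\lambda$. By the van den Berg--Kesten inequality, the conditional probability of $\mathcal I\cap\{L^*>3D\lambda\}$ is at most $e^{-\lambda}$ times that of $\mathcal I$. Now remove the conditioning. For fixed $s$ and $t$, the events $\mathcal I$ belonging to different sets $X$ are disjoint. Summing over $X$, and then over $s$, $t$ and $j$, proves \eqref{eq:L}.

\medskip\noindent\textbf{(iv) A small separator makes $\mathcal D\cup\mathcal L$ fairly likely.}
Let $\mathcal B$ be the set of graphs with connectivity at most $(1-12\eps)\lambda$ and minimum degree at least $(1-\eps)\lambda$. Fix $\omega\in\mathcal B$. In this step, probabilities refer only to the auxiliary variables. Since $\kappa(\omega)<n-1$, there are non-adjacent $s,t$ such that $X=X_{st}(\omega)$ has size at most $(1-12\eps)\lambda$. Safety will refer to this set $X$.

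Every vertex has at least $\eps\lambda$ neighbours outside $X$. The probability that round $0$ creates no terminal in $X$ is at least $(1-\rho)^\lambda\ge e^{-2\rho\lambda}$. Given this, the probability that some vertex outside $X$ is neither a terminal nor attached is at most $ne^{-\rho\theta\eps\lambda}=ne^{-3R}\le1/2$. So round $0$ is safe with probability at least $\frac12e^{-2\rho\lambda}$.

As long as all rounds are safe, $X$ contains no terminal and every vertex outside $X$ lies in a proper cluster. Moreover, $A\setminus X$ is connected in $\omega-X$ for every proper cluster $A$. In particular, $s$ and $t$ lie in different proper clusters.

Call a round $j\ge1$ \emph{successful} if it is safe and reduces the number of proper clusters by at least a quarter. Suppose that rounds $0,\dots,j-1$ are safe, that no cluster is deficient at the start of round $j$, and that $L_j(X)\le3D\lambda$. We show that, given any such past,
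\begin{equation}\label{eq:round}
\text{round $j$ is successful with probability at least }\tfrac12e^{-2\delta\lambda}.
\end{equation}

First reveal the selections of the arcs from $X$ to $V\setminus X$. Call a gate \emph{spoiled} if it is the gate of such an arc that is both selected and present. The expected number of spoiled gates is at most $\theta L_j(X)\le\eps\lambda$. With probability at least $3/4$, there are at most $4\eps\lambda$ of them. In that case, let $Z$ consist of $X$ and the spoiled gates. Then $|Z|\le\lambda$, so with probability at least $e^{-2\delta\lambda}$ no gate in $Z$ opens. Condition on such an outcome. It makes the round safe, and it does not affect the other gates or the selections of arcs starting outside $X$.

Let $A$ be a proper cluster. As it is not deficient, $H(A,T)$ has a fractional matching $h$ of size at least $(1-6\eps)\lambda$ with $h_{ab}\le w_j(a,b)\omega_{ab}$. Each vertex of $X$ and each gate carries $h$-mass at most $1$. Discard the arcs that meet $X$ or have a spoiled gate. The remaining mass is at least
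\[
(1-6\eps)\lambda-(1-12\eps)\lambda-4\eps\lambda=2\eps\lambda .
\]
Consider a gate whose remaining arcs have total mass $u\in(0,1]$. It is not in $Z$, so one of these arcs fires with probability at least $\delta(1-e^{-\theta u})\ge\delta\theta u/2$. These events are independent for different gates. The probability that no arc from $A$ fires is therefore at most $e^{-\delta\theta\eps\lambda}=e^{-3}<1/8$.

By Markov's inequality, with probability at least $3/4$ an arc fires from at least half of the proper clusters. Each fired arc ends outside $X$, and hence in another proper cluster. No new proper cluster is created, since only vertices outside $X$ open. The number of proper clusters thus falls by at least a quarter. As $(3/4)^2>1/2$, this proves \eqref{eq:round}.

It is impossible that round $0$ is safe and all $R$ later rounds are successful, because $(3/4)^Rn<2$. After a safe round $0$ and a run of successful rounds, either $\mathcal D\cup\mathcal L$ is witnessed at the start of the next round, or \eqref{eq:round} applies to it. Multiplying the conditional probabilities, we obtain for every $\omega\in\mathcal B$ that
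\begin{equation}\label{eq:lower}
\PP(\mathcal D\cup\mathcal L\mid\omega)\ge2^{-R-1}e^{-4\rho\lambda}
\ge\exp\bigl(-234\,\eps^{-8}\log n\bigr)\ge e^{-0.117\eps^2\lambda}.
\end{equation}

\medskip\noindent\textbf{(v) Conclusion.}
By \eqref{eq:D}, \eqref{eq:L} and \eqref{eq:lower},
\[
\PP(\mathcal B)\le2Rn^2e^{-0.133\eps^2\lambda}.
\]
Every expected degree is at least $\lambda$. By \eqref{eq:SB}, the probability that some degree is below $(1-\eps)\lambda$ is at most $ne^{-\eps^2\lambda/2}$. Finally, $3Rn^2\le n^8\le e^{0.004\eps^2\lambda}$. The probability in the theorem is therefore at most $e^{-0.129\eps^2\lambda}\le e^{-\eps^2\lambda/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:tail} with $\eps=\eta/12$ gives the lower tail, with $C=2000\cdot12^{10}$ and $c=1/1152$. For the upper tail, choose a rooted cut with $\EE\,\tau(A,s,t)=\lambda$. By \eqref{eq:menger} and \eqref{eq:SB},
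\[
\PP\bigl(\kappa(\omega)\ge(1+\eta)\lambda\bigr)\le\PP\bigl(\tau(A,s,t)\ge(1+\eta)\lambda\bigr)\le e^{-\eta^2\lambda/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Fix a rooted cut $(A,s,t)$, and let $h$ be a largest fractional matching in $H(A,\{s,t\})$ subject to $h_e\le p_e$. By the max-flow min-cut theorem, $|h|$ is the minimum, over vertex sets $X$ of that graph, of $|X|$ plus the sum of $p_e$ over the edges not meeting $X$. Removing a copy of $s$ or $t$ from $X$ does not increase this expression, since the copy has degree one. We may therefore take $X\subset V\setminus\{s,t\}$, and then \eqref{eq:frac} gives $|h|\ge K$. By monotonicity and the definition of $\gamma$, we get $\EE\,\tau(A,s,t)\ge\gamma K$. Thus $\lambda\ge\gamma K$, and the first assertion follows from Theorem~\ref{thm:main}.

For the second assertion, let $\gamma'>\gamma$. Choose a bipartite graph $H$ and a fractional matching $h$ with $\EE\,\nu(H_h)<\gamma'|h|$. Take $N$ disjoint copies of $H$, with edge probabilities $h_e$, and put $K=N|h|$. Let $A$ consist of all left vertices and one new vertex $s$, and let $B$ consist of all right vertices and one new vertex $t$. Give probability $1$ to every pair inside $A$ or inside $B$, and probability $0$ to all pairs not yet mentioned. Note that $|A|,|B|\ge K+1$.

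We check \eqref{eq:frac}. If $V_1$ and $V_2$ both meet $A$, then
\[
p(V_1,V_2)\ge|V_1\cap A|\,|V_2\cap A|\ge|A\setminus X|-1\ge K-|X|,
\]
and the same holds if both meet $B$. Otherwise $V_1$ and $V_2$ are $A\setminus X$ and $B\setminus X$ in some order. In that case $p(V_1,V_2)\ge K-|X|$, because each vertex has $h$-load at most $1$. The probabilities are therefore fractionally $K$-connected, and $K$ is of order $n$ as $N\to\infty$. Finally, $\kappa(\omega)\le\tau(A,s,t)$, and the right side is a sum of $N$ independent copies of $\nu(H_h)$. By the law of large numbers, $\kappa(\omega)<\gamma'K$ with high probability.
\end{proof}

\end{document}
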